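\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rot}{rot}

\allowdisplaybreaks

\begin{document}

\title[Eigenvalue estimates for a magnetic well]{A short proof of the
eigenvalue estimates for a three-dimensional magnetic well}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet operator $(-ih\nabla-\vec A)^2$ in an open subset
of $\RR^3$ when the strength of the magnetic field has a positive
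non-degenerate minimum. We give a short proof of the three-term upper
bound for its low-lying eigenvalues due to Helffer and Kordyukov, and of
their theorem on quasimodes at all Landau levels. The proof uses tubular
coordinates around one field line, averages over circles, and second-order
perturbation theory for a harmonic oscillator. It gives closed formulas
for all the coefficients.
\end{abstract}

\maketitle

\section{Preliminaries and main results}

\subsection{Main assumptions}
Let $\Omega\subset\RR^3$ be open, let
$\vec A\in C^\infty(\bar\Omega,\RR^3)$, and put $\vec B=\rot\vec A$. The
object of this paper is the Dirichlet realization in $L^2(\Omega)$ of
\[
H^h=(hD_X-\vec A(X))^2,\qquad D=-i\partial,
\]
for small $h>0$. We suppose that $|\vec B|$ attains its minimum $b_0$ at a
point $X_0\in\Omega$, and that
\begin{equation}\label{ass}
b_0>0,\qquad \Hess|\vec B|(X_0)>0 .
\end{equation}
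In \cite{HK} the minimum is also assumed to be unique, and $|\vec B|$ to
stay away from $b_0$ outside a compact set. Our argument is local and does
not need these conditions.

We write $\lambda_m(H^h)$, $m\in\NN=\{0,1,\dots\}$, for the min-max values
of $H^h$. Below the essential spectrum they are the eigenvalues, repeated
according to multiplicity.

\subsection{Main statement}
As in \cite{HK}, set
\[
d=\det\Hess|\vec B|(X_0),\qquad
a=\frac1{2b_0^2}\big(\vec B\cdot\Hess|\vec B|\,\vec B\big)(X_0).
\]
The constants $\nu_0,\nu_{11},\nu_{22}$ in the next two theorems are given
by \eqref{e:nu} below.

\begin{thm}\label{t:main}
Assume \eqref{ass} and let $\nu=\nu_0+\nu_{11}+\nu_{22}$. For each
$m\in\NN$ there are $C_m,h_m>0$ such that, for $0<h\le h_m$,
\[
\lambda_m(H^h)\le b_0h+a^{1/2}h^{3/2}
+\Big[\frac{2m+1}{2b_0}\Big(\frac d{2a}\Big)^{1/2}+\nu\Big]h^2+C_mh^{9/4}.
\]
\end{thm}

This bound follows from the case $j=k=0$ of the next result.

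\begin{thm}\label{t:qmodes}
Assume \eqref{ass}. For $j,k,m\in\NN$ put $J=2j+1$, $K=2k+1$ and
\begin{multline*}
\mu^h_{j,k,m}=Kb_0h+J(Ka)^{1/2}h^{3/2}\\
+\Big[\frac{(2m+1)K}{2b_0}\Big(\frac d{2a}\Big)^{1/2}
+\nu_{22}K^2+\nu_{11}J^2+\nu_0\Big]h^2 .
\end{multline*}
There are $C_{j,k,m},h_{j,k,m}>0$ and functions
$\phi^h_{j,k,m}\in C_c^\infty(\Omega)$ of norm one, defined for
$0<h\le h_{j,k,m}$, such that
\begin{equation}\label{e:qmode}
\|(H^h-\mu^h_{j,k,m})\phi^h_{j,k,m}\|\le C_{j,k,m}h^{9/4}.
\end{equation}
For a given $h$, functions with different triples $(j,k,m)$ are
orthogonal.
\end{thm}

We now define the constants. Let $\gamma(s)$ be the field line through
$X_0$, so that $\gamma'=(\vec B/|\vec B|)\circ\gamma$ and $\gamma(0)=X_0$.
Complete $\gamma'(0)$ to a positive orthonormal basis and solve
$n_i'=-(\gamma''\cdot n_i)\gamma'$ for $i=1,2$. This gives a positive
orthonormal frame $(n_1,n_2,\gamma')$ along $\gamma$, and coordinates
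$(y,s)\in\RR^2\times\RR$ near $X_0$:
\begin{equation}\label{e:tube}
X=\gamma(s)+y_1n_1(s)+y_2n_2(s).
\end{equation}
Let $\kappa(s)=(\gamma''\cdot n_1,\gamma''\cdot n_2)$ be the curvature
vector, and $\kappa_0=\kappa(0)$. Write $\beta(y,s)=|\vec B(X)|/b_0$. The
Taylor expansion
\begin{multline}\label{e:beta}
\beta(\eps^2r,\eps z)=1+\eps^2c_2z^2+\eps^3(c_3z^3+z\,\ell\cdot r)\\
+\eps^4\big(c_4z^4+z^2p\cdot r+\tfrac12r\cdot Gr\big)+\cO(\eps^5)
\end{multline}
defines numbers $c_2=a/b_0$, $c_3$, $c_4$, vectors $\ell,p\in\RR^2$ and a
symmetric $2\times2$ matrix $G$. Define another $2\times2$ matrix $M$, the
twist $\tau$ and the shear $\sigma\ge0$ by
\begin{gather*}
M_{il}=b_0^{-1}\,n_i(0)\cdot(n_l(0)\cdot\nabla)\vec B(X_0),\\
\tau=M_{12}-M_{21},\qquad \sigma^2=4M_{11}^2+(M_{12}+M_{21})^2 ,
\end{gather*}
and put
\[
S=G-\frac{\ell\ell^{\mathsf T}}{2c_2},\qquad
v=p+M^{\mathsf T}\ell+2c_2\kappa_0-\frac{3c_3}{2c_2}\,\ell .
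\]
The matrix $S$ is the Schur complement of the entry $2c_2$ in
$\Hess\beta(0)$. Therefore $S>0$ and $\det S=d/(2ab_0^2)$. The constants
are
\begin{equation}\label{e:nu}
\begin{aligned}
\nu_{22}&=\frac{\tr G}8-\frac{\tau^2}{16}-\frac{\sigma^2}{32},\\
\nu_{11}&=\frac{3c_4}{8c_2}-\frac{15c_3^2}{32c_2^2}
-\frac{v\cdot S^{-1}v}{8c_2},\\
\nu_0&=\frac{\tr G}8+\frac{\tau^2}{16}-\frac{3\sigma^2}{32}
-\frac{|\kappa_0|^2}4+\frac{3c_4}{8c_2}-\frac{7c_3^2}{32c_2^2}.
\end{aligned}
\end{equation}

\begin{remark}
These two theorems are Theorems 1.1 and 1.2 of \cite{HK}. We add the
formulas \eqref{e:nu}, and we obtain exact orthogonality in place of
orthogonality modulo $\cO(h)$.
\end{remark}

\subsection{History of the problem}
The role of $h|\vec B|$ as an effective potential goes back to Avron,
Herbst and Simon \cite{AHS} and, in the semiclassical setting, to Helffer
and Mohamed \cite{HM}. Non-degenerate wells in dimension two were treated
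in \cite{HM01,HK2}. In dimension three, Helffer and Kordyukov \cite{HK}
found the theorems above, as well as the scales $h^{1/2}$ across the field
and $h^{1/4}$ along it. They expand the potential in Cartesian coordinates
and solve five successive equations. The last solvability condition
(Lemma 4.1 of the arXiv version) rests on a long computation which is not
reproduced there.

Helffer, Kordyukov, Raymond and V\~u Ng\d{o}c \cite{HKRV} later obtained
two-sided asymptotics, under global hypotheses on the field, by three
microlocal Birkhoff normal forms. Morin \cite{Mo} extended that method to
fields of constant rank. These works give much more than an upper bound,
and we do not reprove their lower bounds. The last term of $\nu_{11}$
corresponds to the gradient term described in the introduction of
\cite{HKRV}.

We keep the scales of \cite{HK} and its succession of three harmonic
oscillators. The computation is shortened by two devices. First, we follow
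the field line and measure the distance to it in units of the local
magnetic length. The Landau levels are then uncoupled to such an order
that only the diagonal block of the operator contributes to
$\mu^h_{j,k,m}$. Second, this block is an average over circles, which is
evaluated by the formulas of Stokes and Parseval. No microlocal analysis
is needed.

The tools themselves are classical. The frame in \eqref{e:tube} is that of
Bishop \cite{Bi}, and the potential $-|\kappa|^2/4$ is familiar from
quantum waveguides; see \cite{DE} and, with a magnetic field, \cite{BDST}.
Averaging over the Larmor circle is the basic idea of guiding center
theory, of which Maraner \cite{Ma} gave a formal quantum version in three
dimensions. Formula \eqref{e:flux} below reproduces, in the flat case, a
two-dimensional coefficient computed in \cite{HK2}.

In Section~\ref{s:tube} we expand the operator in the adapted coordinates,
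and in Section~\ref{s:average} we compute its diagonal blocks. Both
theorems are proved in Section~\ref{s:qmodes}. The appendix derives the
identities for Hermite functions that are used there.

\section{Preliminaries for the proof: Adapted coordinates}\label{s:tube}

We have $H^h=b_0^2\big((h/b_0)D_X-\vec A/b_0\big)^2$. Replacing
$(h,\vec A)$ by $(h/b_0,\vec A/b_0)$ changes $(b_0,a,d)$ into
$(1,a/b_0,d/b_0^3)$ and preserves \eqref{e:nu}. Thus it divides both $H^h$
and $\mu^h_{j,k,m}$ by $b_0^2$, and we may assume from now on that
\[
b_0=1,\qquad c_2=a .
\]
For $y\in\RR^2$ we write $y^\perp=(-y_2,y_1)$.

\subsection{Metric and gauge}
In the coordinates \eqref{e:tube} the metric is $|dy|^2+g^2ds^2$, where
$g=1-\kappa(s)\cdot y$. Write $\vec A\cdot dX=A_N\cdot dy+A_T\,ds$. Since
$g^{-1/2}\Delta_yg^{1/2}=-|\kappa|^2/(4g^2)$, we have, in $L^2(dy\,ds)$,
\begin{equation}\label{e:Htube}
g^{1/2}H^hg^{-1/2}=(hD_y-A_N)^2
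+\big(g^{-1/2}(hD_s-A_T)g^{-1/2}\big)^2-\frac{h^2|\kappa|^2}{4g^2}.
\end{equation}
With $B_T=\vec B\cdot\gamma'$ and $B_N=(\vec B\cdot n_1,\vec B\cdot n_2)$,
the equation $\rot\vec A=\vec B$ reads
\[
\rot_yA_N=B_T,\qquad \nabla_yA_T-\partial_sA_N=gB_N^\perp .
\]
Change the gauge by subtracting the differential of
$\int_0^sA_T(0,s')\,ds'+\int_0^1y\cdot A_N(\theta y,s)\,d\theta$. Then
$y\cdot A_N=0$ and $A_T(0,s)=0$, so that
\begin{equation}\label{e:gauge}
A_N=y^\perp\int_0^1B_T(\theta y,s)\,\theta\,d\theta,\qquad
A_T=\int_0^1y\cdot(gB_N^\perp)(\theta y,s)\,d\theta .
\end{equation}

Put $b(s)=\beta(0,s)$. On the field line, $B_T(0,s)=b(s)$ and
$B_N(0,s)=0$. Hence $A_T$ vanishes to second order at $y=0$. Since
$B_N(y,0)=My+\cO(|y|^2)$, the quadratic part of $A_T(y,0)$ is
\[
q(y)=\tfrac12\,y\cdot(My)^\perp .
\]
Now $0=\operatorname{div}\vec B(X_0)=\tr M+b'(0)=\tr M$. It follows that
\begin{equation}\label{e:q}
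\nabla q(y)=(My)^\perp,\qquad
\Hess q=\begin{pmatrix}-M_{21}&M_{11}\\ M_{11}&M_{12}\end{pmatrix}.
\end{equation}
The eigenvalues of $\Hess q$ are $(\tau\pm\sigma)/2$.

\subsection{Rescaling}
Let $\eps=h^{1/4}$ and introduce $(r,z)\in\RR^2\times\RR$ by
\begin{equation}\label{e:scale}
y=\eps^2b(s)^{-1/2}r,\qquad s=\eps z .
\end{equation}
The map $u\mapsto\eps^{-5/2}b(s)^{1/2}u(r,z)$ is an isometry from
$L^2(dr\,dz)$ to $L^2(dy\,ds)$. It transforms \eqref{e:Htube} into
$hP^\eps$, where
\begin{equation}\label{e:P}
\begin{gathered}
P^\eps=b\,(D_r-\mathcal A)^2+Y^2-\frac{\eps^4|\kappa|^2}{4g^2},\qquad
\mathcal A=\frac{r^\perp}{b}\int_0^1B_T(\theta y,s)\,\theta\,d\theta,\\
Y=g^{-1/2}\Big(\eps D_z+\eps^2\frac{b'}{2b}(r\cdot D_r-i)
-\eps^{-2}A_T\Big)g^{-1/2}.
\end{gathered}
\end{equation}

Because $A_T$ vanishes to second order at $y=0$, each coefficient here is
a finite sum of terms $f(\eps^2r,\eps z)$ multiplied by polynomials in
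$(\eps,r)$, with $f$ smooth near a fixed closed ball $\mathcal B$ centered
at $0$. By Taylor's formula it has an expansion in powers of $\eps$ whose
terms are polynomials in $(r,z)$. In this section $\cO(\eps^n)$ denotes a
function bounded by $C\eps^n(1+|r|+|z|)^C$ for
$(\eps^2r,\eps z)\in\mathcal B$, with similar bounds for its derivatives,
or a differential operator with such coefficients.

Put
\[
\Pi=D_r-\tfrac12r^\perp,\qquad L=\Pi_1^2+\Pi_2^2 .
\]
For a polynomial $f(r)$, which may also depend on $z$, let
\[
\alpha_f=r^\perp\int_0^1f(\theta r)\,\theta\,d\theta,\qquad
W_f=-(\Pi\cdot\alpha_f+\alpha_f\cdot\Pi).
\]
Then $\rot_r\alpha_f=f$, so $W_f$ is the first variation of the Landau
operator $L$ when the field is perturbed by $f$.

\begin{prop}\label{p:expansion}
We have $P^\eps=L+\eps^2P_2+\eps^3P_3+\eps^4P_4+\cO(\eps^5)$, with
\begin{align*}
P_2&=D_z^2+az^2L,\\
P_3&=c_3z^3L+W_{f_3}-2q(r)D_z,\\
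P_4&=c_4z^4L+W_{f_4}+q(r)^2+2(\kappa_0\cdot r)D_z^2+(zD_z+D_zz)Z
-\tfrac14|\kappa_0|^2 .
\end{align*}
Here $Z$ is a differential operator in $r$ alone with polynomial
coefficients, and
\[
f_3=z\,\ell\cdot r,\qquad
f_4=z^2p\cdot r+\tfrac12r\cdot Gr-\tfrac12|Mr|^2 .
\]
\end{prop}

\begin{proof}
Under \eqref{e:scale} we have $y=\eps^2r+\cO(\eps^4)$ and
$\nabla_y\beta=\cO(\eps)$, so $\beta(y,s)$ has the expansion
\eqref{e:beta}. Also $B_N=\eps^2Mr+\cO(\eps^3)$ and
$B_T=(\beta^2-|B_N|^2)^{1/2}$. Hence
\[
b=1+\eps^2az^2+\eps^3c_3z^3+\eps^4c_4z^4+\cO(\eps^5),\qquad
B_T=b+\eps^3f_3+\eps^4f_4+\cO(\eps^5).
\]
Thus
$\mathcal A=\frac12r^\perp+\eps^3\alpha_{f_3}+\eps^4\alpha_{f_4}+\cO(\eps^5)$
and
\[
b\,(D_r-\mathcal A)^2=bL+\eps^3W_{f_3}+\eps^4W_{f_4}+\cO(\eps^5).
\]
Next, $g^{-1/2}=1+\frac12\eps^2\kappa_0\cdot r+\cO(\eps^3)$ and
$b'/(2b)=\eps az+\cO(\eps^2)$. Moreover
$\eps^{-2}A_T=\eps^2q(r)+\eps^3zq_1(r)+\cO(\eps^4)$ for some quadratic
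form $q_1$. With $Z=a(r\cdot D_r-i)-q_1(r)$, this gives
\[
Y=\eps D_z-\eps^2q(r)+\eps^3\big((\kappa_0\cdot r)D_z+zZ\big)+\cO(\eps^4).
\]
Square this and substitute in \eqref{e:P}.
\end{proof}

Note that $P_2$ commutes with $L$. This is the purpose of the factor
$b(s)^{-1/2}$ in \eqref{e:scale}.

\section{Preliminaries for the proof: Averaging over a Landau level}
\label{s:average}

\subsection{Guiding center variables}
Introduce the operators $\rho=\Pi^\perp$ and $x=r-\rho$. We identify
$L^2(\RR^2_r)$ with $L^2(\RR^2_{t,\eta})$ through the unitary map
\[
u(r)=(2\pi)^{-1/2}e^{-ir_1r_2/2}\int e^{i\eta r_2}\,
\tilde u(r_1-\eta,\eta)\,d\eta ,
\]
which preserves the Schwartz space $\cS$. Then
\[
\rho=(t,D_t),\qquad x=(\eta,-D_\eta),\qquad L=t^2+D_t^2,
\]
while $r=x+\rho$ and $\Pi=-\rho^\perp$.

For a polynomial $F$ in $(x,\rho)$, let $F^w$ be the operator obtained by
Weyl (totally symmetric) ordering. We use three standard rules; see
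\cite[\S18.5]{Ho}.
\begin{itemize}
\item[(i)] If $l$ is a linear form, then $l^wF^w+F^wl^w=2(lF)^w$. In
particular, multiplication by a polynomial $f(r)$ has the symbol
$f(x+\rho)$.
\item[(ii)] If $Q$ is a quadratic form in $x$ alone or in $\rho$ alone,
then $(Q^2)^w=(Q^w)^2+\frac14\det\Hess Q$.
\item[(iii)] Conjugation by $e^{i\theta L/2}$ rotates the variable $\rho$
of the symbol through the angle $\theta$.
\end{itemize}
We omit the superscript $w$ on polynomials in $x$ of degree at most two.
From $[x_1,x_2]=-i$ and \eqref{e:q} we get
\begin{equation}\label{e:comm}
[q(x),x]=iMx .
\end{equation}

\subsection{Averages over circles}
Let $\varphi_k(t)$ be the real normalized Hermite function with
$L\varphi_k=K\varphi_k$. For an operator $P$, let $\av{P}_k$ be its
diagonal block, which acts in the remaining variables:
\[
\av{P}_k\,w=\int\varphi_k(t)\,P(\varphi_k\otimes w)\,dt .
\]
By (iii), $\av{F^w}_k$ does not change when $F$ is replaced by its mean
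over the circles $|\rho|=\mathrm{const}$. By (ii), $(|\rho|^4)^w=L^2+1$.
So for $F$ of degree at most four in $\rho$, the symbol of $\av{F^w}_k$ is
found by taking the circular mean of $F$ and substituting
\begin{equation}\label{e:rule}
|\rho|^2\mapsto K,\qquad |\rho|^4\mapsto K^2+1 .
\end{equation}

\begin{lem}\label{l:average}
If $f(r)$ is a polynomial of degree at most two, then
\begin{equation}\label{e:flux}
\av{W_f}_k=Kf(x)+\tfrac18(K^2+1)\Delta f .
\end{equation}
Moreover, $\bar q:=\av{q(r)}_k=q(x)+\frac14\tau K$ and
\begin{equation}\label{e:var}
\av{q(r)^2}_k=\bar q^{\,2}+\tfrac12K|Mx|^2+\tfrac18\tau^2
+\tfrac1{32}\sigma^2(K^2-1).
\end{equation}
\end{lem}

\begin{proof}
By (i), the symbol of $W_f$ is $2\rho^\perp\cdot\alpha_f(x+\rho)$. Its
circular mean is $1/\pi$ times the circulation of $\alpha_f$ along the
circle with center $x$ and radius $|\rho|$. By Stokes' formula this equals
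\[
\frac1\pi\int_{|r-x|\le|\rho|}f(r)\,dr
=|\rho|^2f(x)+\tfrac18|\rho|^4\Delta f ,
\]
and \eqref{e:rule} gives \eqref{e:flux}.

Let $\theta$ be the polar angle of $\rho$, measured from an eigenvector of
$\Hess q$ for the eigenvalue $(\tau+\sigma)/2$. The Fourier expansion of
the symbol of $q(r)$ in $\theta$ is
\[
q(x+\rho)=\big(q(x)+\tfrac14\tau|\rho|^2\big)+(Mx)^\perp\cdot\rho
+\tfrac14\sigma|\rho|^2\cos2\theta .
\]
The first term gives $\bar q$. By Parseval's formula, the circular mean of
$q(x+\rho)^2$ is
\[
\big(q(x)+\tfrac14\tau|\rho|^2\big)^2+\tfrac12|\rho|^2|Mx|^2
+\tfrac1{32}\sigma^2|\rho|^4 .
\]
By \eqref{e:rule} and (ii), the first of these terms contributes
$\bar q^{\,2}+\frac1{16}\tau^2+\frac1{16}(\tau^2-\sigma^2)$. The other two
contribute $\frac12K|Mx|^2+\frac1{32}\sigma^2(K^2+1)$. The sum is
\eqref{e:var}.
\end{proof}

We apply the lemma to $E_n:=\av{P_n}_k$. The terms $\mp\frac12K|Mx|^2$
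coming from $W_{f_4}$ and $q(r)^2$ cancel, and
$\Delta_rf_4=\tr G-\frac12(\tau^2+\sigma^2)$ by \eqref{e:q}. With
$\omega=(Ka)^{1/2}$ we obtain
\begin{equation}\label{e:E}
\begin{aligned}
E_2={}&D_z^2+\omega^2z^2,\\
E_3={}&V-2\bar qD_z,\qquad\text{where } V=K(c_3z^3+z\,\ell\cdot x),\\
E_4={}&\bar q^{\,2}+K\big(c_4z^4+z^2p\cdot x+\tfrac12x\cdot Gx\big)
+2(\kappa_0\cdot x)D_z^2\\
&+(zD_z+D_zz)\av{Z}_k+e_k ,
\end{aligned}
\end{equation}
where the constant is
\[
e_k=\nu_{22}K^2+\frac{\tr G}8+\frac{\tau^2}{16}-\frac{3\sigma^2}{32}
-\frac{|\kappa_0|^2}4 .
\]

\section{Construction of approximate eigenfunctions}\label{s:qmodes}

Fix $j,k,m$. Let $\psi_n(z)$, $n\in\NN$, be the real normalized Hermite
functions of $E_2$, so that $E_2\psi_j=J\omega\psi_j$. We write
$\av{\,\cdot\,}$ for the diagonal block with respect to $\psi_j$ in the
variable $z$.

We work with finite sums of products $\varphi_l(t)\psi_n(z)\chi(\eta)$, or
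of products $\psi_n(z)\chi(\eta)$, with $\chi\in\cS(\RR)$. Differential
operators with polynomial coefficients preserve these spaces. So do the
reduced resolvents $R_0$ and $R$, which act in $t$ and in $z$ respectively
by $R_0\varphi_k=0$, $R\psi_j=0$ and
\[
R_0\varphi_l=\frac{\varphi_l}{2(l-k)}\quad(l\ne k),\qquad
R\psi_n=\frac{\psi_n}{2\omega(n-j)}\quad(n\ne j).
\]

\subsection{The effective oscillator}
The operator $E_3$ reverses parity in $z$, so $\av{E_3}=0$. The next term
in perturbation theory is the operator
\[
\mathfrak h=\av{E_4}-\av{E_3RE_3}
\]
in the variable $\eta$.

\begin{lem}\label{l:osc}
There is $\chi_m\in\cS(\RR)$ of norm one with
$\mathfrak h\chi_m=\Lambda\chi_m$, where
\[
\Lambda=\frac{(2m+1)K}{2}\Big(\frac d{2a}\Big)^{1/2}
+\nu_{22}K^2+\nu_{11}J^2+\nu_0 .
\]
\end{lem}

\begin{proof}
By \eqref{e:E} and the moments \eqref{a:mom},
\[
\av{E_4}=\bar q^{\,2}+\frac K2\,x\cdot Gx
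+K\av{z^2}(p+2a\kappa_0)\cdot x+\frac{3c_4(J^2+1)}{8a}+e_k .
\]
By \eqref{a:R} we have $R(-2D_z\psi_j)=-iz\psi_j$, and $2i\av{D_zz}=1$ by
\eqref{a:mom}. Since $R$ is symmetric and commutes with $x$, it follows
that
\[
\av{E_3RE_3}=\bar q^{\,2}+i\big[\bar q,\av{zV}\big]+\av{VRV}.
\]
By \eqref{e:comm}, the middle term is $-K\av{z^2}\,\ell\cdot Mx$. By
\eqref{a:second},
\[
\av{VRV}=\frac K{4a}(\ell\cdot x)^2
+K\av{z^2}\frac{3c_3}{2a}\,\ell\cdot x+\frac{c_3^2(15J^2+7)}{32a^2}.
\]
On subtracting, $\bar q^{\,2}$ disappears and we are left with
\[
\mathfrak h=K\Big(\frac12\,x\cdot Sx+\av{z^2}\,v\cdot x\Big)+e_k
+\frac{3c_4(J^2+1)}{8a}-\frac{c_3^2(15J^2+7)}{32a^2}.
\]
Put $\hat x=x+\av{z^2}S^{-1}v$. As $K\av{z^2}^2=J^2/(4a)$, the first term
of $\mathfrak h$ equals
\[
\frac K2\,\hat x\cdot S\hat x-\frac{J^2}{8a}\,v\cdot S^{-1}v .
\]
Since $S>0$ and $[\hat x_1,\hat x_2]=-i$, the operator
$\hat x\cdot S\hat x$ is a harmonic oscillator. Its eigenfunctions lie in
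$\cS(\RR)$ and its eigenvalues are $(2m+1)(\det S)^{1/2}$. It remains to
use $\det S=d/(2a)$ and \eqref{e:nu}.
\end{proof}

\subsection{The quasimode}
Define $w=w_0+\eps w_1+\eps^2w_2$ by
\[
w_0=\psi_j\otimes\chi_m,\qquad w_1=-RE_3w_0,\qquad
w_2=-R(E_3w_1+E_4w_0).
\]
Since $\av{E_3}=0$, we have $(E_2-J\omega)w_1=-E_3w_0$. The component of
$E_3w_1+E_4w_0$ along $\psi_j$ is
$\psi_j\otimes\mathfrak h\chi_m=\Lambda w_0$, so
$(E_2-J\omega)w_2=-E_3w_1-(E_4-\Lambda)w_0$. Therefore
\begin{equation}\label{e:w}
\big(E_2-J\omega+\eps E_3+\eps^2(E_4-\Lambda)\big)w=\cO(\eps^3)
\quad\text{in }\cS .
\end{equation}

Now let
\[
N=\eps^3P_3+\eps^4P_4,\qquad \widehat P=L+\eps^2P_2+N,\qquad
\lambda=K+\eps^2J\omega+\eps^4\Lambda,
\]
so that $h\lambda=\mu^h_{j,k,m}$, and set
\[
u=(1-R_0N)(\varphi_k\otimes w).
\]
Let $\pi_k$ be the projection on $\varphi_k$ in the variable $t$. It
commutes with $L$ and $P_2$, so \eqref{e:w} gives
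\[
(\widehat P-\lambda)(\varphi_k\otimes w)
=(1-\pi_k)N(\varphi_k\otimes w)+\cO(\eps^5).
\]
On the other hand, $\widehat P-\lambda=L-K+\cO(\eps^2)$, $N=\cO(\eps^3)$
and $(L-K)R_0=1-\pi_k$. Hence
\[
(\widehat P-\lambda)R_0N(\varphi_k\otimes w)
=(1-\pi_k)N(\varphi_k\otimes w)+\cO(\eps^5).
\]
Thus $(\widehat P-\lambda)u=\cO(\eps^5)$ in $\cS$. Also $u$ is a
polynomial in $\eps$ with coefficients in $\cS$, and $\|u\|=1+\cO(\eps)$.

\subsection{Proof of Theorem~\ref{t:qmodes}}
Regard $u$ as a function of $(r,z)$. Choose a smooth function $\zeta$
supported in $\mathcal B$ and equal to $1$ near $0$, and put
$\zeta_\eps(r,z)=\zeta(\eps^2r,\eps z)$. On the support of $1-\zeta_\eps$
we have $|r|+|z|\ge c/\eps$, so $(1-\zeta_\eps)u=\cO(\eps^\infty)$ in
$\cS$. Together with Proposition~\ref{p:expansion}, this shows that
\[
\|(P^\eps-\lambda)(\zeta_\eps u)\|=\cO(\eps^5).
\]
Undoing the isometries of Section~\ref{s:tube} and normalizing, we get a
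function in $C_c^\infty(\Omega)$ of norm one which satisfies
\eqref{e:qmode}, because $h\eps^5=h^{9/4}$.

It remains to make these functions orthogonal. Enumerate the triples
$(j,k,m)$ by a single index $n$, and denote the functions just constructed
by $U_n$ and their approximate eigenvalues by $\mu_n$. Suppose that
orthonormal functions $\phi_l$, $l<n$, satisfying \eqref{e:qmode} have
been found. The symmetry of $H^h$ gives
\begin{equation}\label{e:GS}
(\mu_l-\mu_n)(U_n,\phi_l)=\cO(h^{9/4}),\qquad l<n .
\end{equation}
The formula for $\mu^h_{j,k,m}$ shows that $|\mu_l-\mu_n|\ge ch^2$ for
small $h$, with $c=c(l,n)>0$. So $(U_n,\phi_l)=\cO(h^{1/4})$, and the norm
of
\[
U_n-\sum_{l<n}(U_n,\phi_l)\phi_l
\]
tends to $1$. By \eqref{e:GS}, the image of this function under
$H^h-\mu_n$ is still $\cO(h^{9/4})$. We define $\phi_n$ as its
normalization, which completes the induction. \qed

\subsection{Proof of Theorem~\ref{t:main}}
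The functions $\phi^h_{0,0,l}$, $0\le l\le m$, are orthonormal, and
$\mu^h_{0,0,l}$ increases with $l$. By \eqref{e:qmode}, every $\phi$ in
their span satisfies
\[
(H^h\phi,\phi)\le\big(\mu^h_{0,0,m}+C_mh^{9/4}\big)\|\phi\|^2 .
\]
This span has dimension $m+1$, and the min-max principle gives the
result. \qed

\appendix
\section{Hermite functions}
We keep the notation of Section~\ref{s:qmodes}. The circular means of
$\rho_1^2$, $\rho_2^2$, $\rho_1\rho_2$ and $\rho_1^4$ are
$\frac12|\rho|^2$, $\frac12|\rho|^2$, $0$ and $\frac38|\rho|^4$. After the
dilation $t=\omega^{1/2}z$, the rule \eqref{e:rule} with $j$ in place of
$k$ therefore gives
\begin{equation}\label{a:mom}
\begin{gathered}
\av{z^2}=\frac J{2\omega},\qquad \av{D_z^2}=\omega^2\av{z^2},\\
\av{zD_z+D_zz}=0,\qquad \av{z^4}=\frac{3(J^2+1)}{8\omega^2}.
\end{gathered}
\end{equation}

Next, $(E_2-J\omega)(z\psi_j)=-2\psi_j'$ and
$(E_2-J\omega)\psi_j'=-2\omega^2z\psi_j$. Both $z\psi_j$ and $\psi_j'$ are
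orthogonal to $\psi_j$, so
\begin{equation}\label{a:R}
R\psi_j'=-\frac12\,z\psi_j,\qquad R(z\psi_j)=-\frac{\psi_j'}{2\omega^2}.
\end{equation}

Finally,
\begin{equation}\label{a:second}
\begin{gathered}
\av{zRz}=\frac1{4\omega^2},\qquad
\av{z^3Rz}=\av{zRz^3}=\frac{3\av{z^2}}{4\omega^2},\\
\av{z^3Rz^3}=\frac{15J^2+7}{32\omega^4}.
\end{gathered}
\end{equation}
The first line follows from \eqref{a:R} by integration by parts. For the
second, apply three times the recurrence
$(2\omega)^{1/2}z\psi_n=(n+1)^{1/2}\psi_{n+1}+n^{1/2}\psi_{n-1}$. The
squared coefficients of $(2\omega)^{3/2}z^3\psi_j$ on $\psi_{j+3}$,
$\psi_{j+1}$, $\psi_{j-1}$, $\psi_{j-3}$ are then $(j+1)(j+2)(j+3)$,
$9(j+1)^3$, $9j^3$ and $j(j-1)(j-2)$. Hence
\begin{align*}
(2\omega)^4\av{z^3Rz^3}
&=\tfrac13\big[(j+1)(j+2)(j+3)-j(j-1)(j-2)\big]+9\big[(j+1)^3-j^3\big]\\
&=30j^2+30j+11=\tfrac12(15J^2+7).
\end{align*}

\end{document}
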